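\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[a4paper,body={160mm,230mm},centering]{geometry}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\m}{\mathcal}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\arsinh}{arsinh}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{hyp}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{\bf BSDEs with unbounded data and sharp growth conditions for quadratic PDEs in Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove existence and uniqueness of mild solutions to Kolmogorov equations in Hilbert spaces with a quadratic nonlinearity, degenerate multiplicative noise and unbounded data. The growth conditions that we obtain for general nonlinearities are optimal. The main tool is an estimate for linearized backward stochastic differential equations (BSDEs) whose coefficients are only locally BMO. It also shows that, without any convexity, a quadratic BSDE has at most one solution with exponential moments when its data have doubly exponential moments of all orders. An example shows that exponential moments of all orders are not enough.
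\end{abstract}

\section{Introduction}

We study the scalar BSDE
\begin{equation}\label{bsde}
Y_s=\Phi(X_T)+\int_s^TF(r,X_r,Y_r,Z_r)\,dr-\int_s^TZ_r\,dW_r,\qquad s\in[t,T],
\end{equation}
driven by a cylindrical Wiener process in a Hilbert space $\Xi$, for a generator $F$ that grows quadratically in $z$. The process $X=X^{t,x}$ lives in a Hilbert space $H$ and is the mild solution of
\begin{equation}\label{sde}
dX_s=\big(AX_s+b(s,X_s)\big)\,ds+\sigma(s,X_s)\,dW_s,\qquad X_t=x .
\end{equation}
The noise may be degenerate. If $\m L_t$ is the formal generator of $X$, then $u(t,x)=Y^{t,x}_t$ is the natural candidate to solve
\begin{equation}\label{pde}
\partial_tu+\m L_tu+F(t,x,u,\sigma^*\nabla_xu)=0,\qquad u(T,\cdot)=\Phi .
\end{equation}

Mild solutions of \eqref{pde} were constructed in this way by Fuhrman and Tessitore \cite{FT} for Lipschitz generators. Briand and Confortola \cite{BC} treated the quadratic case, building on Kobylanski \cite{Kob}; see also \cite{AIR} in finite dimension. Their theorem requires $\Phi$ and $F(\cdot,\cdot,0,0)$ to be bounded, and $|\nabla_yF|\le C(1+|z|)^{2\alpha}$ with $\alpha<1$. Masiero and Richou \cite{MR}, following \cite{Ric}, allowed unbounded data whose $x$-gradients are $O(|x|^r)$, $r<1$, but only for additive noise.

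For unbounded data even the uniqueness of \eqref{bsde} is delicate. Solutions exist under exponential integrability \cite{BH06,BH08}. Uniqueness is known for convex generators \cite{BH08,DHR}, and under extended convexity conditions \cite{FHT,WZF,FHT26}. Without such a structure, the closest result is that of Briand and Richou \cite{BR}, in finite dimension. For bounded multiplicative noise they allow Lipschitz data plus a bounded perturbation. To our knowledge it was not known whether exponential moments of all orders suffice in general. The examples of non-uniqueness in \cite{AIP} have a convex generator and fall outside that class.

Our main result, Theorem~\ref{main}, gives a unique mild solution of \eqref{pde} in each of the following situations.
\begin{itemize}
\item The data are bounded and $\nabla_yF\le C+o(|z|^2)$. This contains the theorem of \cite{BC}.
\item No convexity is assumed, $\alpha<1$, and the data are $o(\log\log|x|)$. When $\sigma$ is bounded, they may be Lipschitz plus $o(\log|x|)$.
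\item $F$ is Lipschitz in $y$ and coercive in a sense that covers convex coercive Hamiltonians, $\sigma$ is bounded, and the data are $o(|x|^2)$.
\end{itemize}
None of these four symbols $o$ can be replaced by $O$. In particular, the theorem of \cite{BC} is false for $\alpha=1$. It also becomes false if the boundedness of $\Phi$ is relaxed to logarithmic growth, already for the heat operator on $\R^2$.

A heuristic explains the logarithm. The difference of two solutions is essentially a local martingale once a drift of size $|Z|$ is added to $W$. While $|Y|\le m$, the energy $\int|Z|^2$ is at most of order $e^{Cm}$, and it can really be exponentially large. Carrying $X$ to distance $R$ costs an energy $R^2$. So the drift can make $X$ explode when $m$ is comparable to $\log R$, and cannot when $m=o(\log R)$.

Section~\ref{s2} fixes the notation. Section~\ref{s3} contains the basic estimate and a uniqueness theorem for non-Markovian BSDEs. In Section~\ref{s4} we derive uniqueness and gradient bounds for the forward-backward system, and in Section~\ref{s5} we solve \eqref{pde}. The counterexamples are in Section~\ref{s6}.

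\section{Notations}\label{s2}

\subsection{Vector spaces and stochastic processes}

Hilbert spaces are real, separable and identified with their duals, and $L_2(\Xi,H)$ denotes the Hilbert--Schmidt operators. The filtration $(\m F_s)$ is the augmented filtration of $W$, and $\E_s=\E[\,\cdot\,|\m F_s]$. We put $U^*_s=\sup_{r\le s}|U_r|$ and $U^*=U^*_T$. The norms of $\m S^p$ and $\mathrm M^p$ are $\|U^*\|_p$ and $\|(\int_0^T|V|^2)^{1/2}\|_p$. We write $\m E(q)_s=\exp(\int_0^sq\,dW-\frac12\int_0^s|q|^2)$.

A solution of a BSDE is a predictable pair $(Y,Z)$, with $Y$ continuous, for which the integrals exist a.s.\ and the equation holds. We call it \emph{admissible} if $\E e^{\lambda Y^*}<\infty$ for all $\lambda>0$. A variable $\zeta$ has \emph{doubly exponential moments} if $\E\exp(e^{\lambda|\zeta|})<\infty$ for all $\lambda>0$. Such variables form a vector space.

We shall use the energy inequality \cite[p.~26]{Kaz}. If $I$ is continuous, adapted and increasing, $I_0=0$, and $\E_\theta[I_T-I_\theta]\le B$ for all stopping times $\theta$, then $\E I_T^j\le j!B^j$. Hence
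\begin{equation}\label{energy}
\E\exp(I_T/2B)\le2 .
\end{equation}

\subsection{The class $\m G$}

A map $f$ between Banach spaces is in $\m G^1$ if it is continuous and G\^ateaux differentiable, and $x\mapsto\nabla f(x)h$ is continuous for each $h$. Then $(x,h)\mapsto\nabla f(x)h$ is continuous and the chain rule holds \cite{FT}. The classes $\m G^{0,1}$ and $\m G^{1,1,1}$ are defined in the same way, each $1$ marking a variable of differentiability. The gradient of a real function in $\m G^1$ is only weakly continuous, so we need the following fact.

\begin{lemma}\label{weak}
Let $q^j,q$ be uniformly bounded predictable processes in $\Xi$ with $\la q^j-q,k\ra\to0$ in $d\P\otimes ds$-measure for each $k\in\Xi$. Let $G^j$ be uniformly bounded, $\m F_T$-measurable, and converge to $G$ in probability. Then $\E[\m E(q^j)_TG^j]\to\E[\m E(q)_TG]$.
\end{lemma}

\begin{proof}
The exponentials are bounded in $L^2$, so we may take $G^j=G$. Let $(M,K)\in\m S^2\times\mathrm M^2$ solve $dM=-\la q,K\ra ds+K\,dW$, $M_T=G$. Then $M_0=\E[\m E(q)_TG]$, and by It\^o's formula
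$$\E[\m E(q^j)_TG]-M_0=\E\int_0^T\m E(q^j)_s\la q^j_s-q_s,K_s\ra\,ds .$$
By dominated convergence, $\la q^j-q,K\ra\to0$ in $L^2(d\P\otimes ds)$.
\end{proof}

\section{BSDEs with locally BMO coefficients}\label{s3}

The first estimate is that of Briand and Hu \cite{BH06,BH08}. Throughout this section $c\ge1$.

\begin{lemma}\label{apriori}
Let $dU=-g\,ds+V\,dW$, where $g\le\varphi+cU+c|V|^2$ on $\{U>0\}$ and $\varphi\ge0$. If $U^*$ and $\int_0^T\varphi$ have all exponential moments, then
$$U_t^+\le\frac1{2c}\log\E_t\exp\Big(2ce^{cT}\Big(U_T^++\int_t^T\varphi\Big)\Big).$$
\end{lemma}

\begin{proof}
Let $\Theta_s=e^{c(s-t)}U_s^++\int_t^se^{c(r-t)}\varphi_r\,dr$. By Tanaka's formula, $e^{2c\Theta}$ is a local submartingale on $[t,T]$. It is dominated by an integrable variable.
\end{proof}

We now consider a quadratic equation together with a linear one. The process $\Delta$ will be either the difference of two solutions or zero.

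\begin{hyp}\label{A1}
The processes $U$ and $\Delta$ satisfy
$$dU=-g\,ds+V\,dW,\qquad d\Delta=-(a\Delta+\la q,N\ra)\,ds+N\,dW,$$
where $\varphi\ge0$, $\int_0^T|a|<\infty$, $|g|\le\varphi+c|V|^2$ and $|q|\le c(1+|V|+|N|)$. There are $\mu>1$, $k_0\ge1$ and a continuous adapted nondecreasing process $\Lambda\ge1$ with $\Lambda_0\le k_0$ and
$$\P(\Lambda_T\ge k)\le\exp(-k^\mu),\qquad k\ge k_0 .$$
With $R_s=U_s^*+\Delta_s^*+\int_0^s\varphi$ and a constant $c_0\geq0$, one of the following holds:
\begin{description}
\item[(i)] $R_T\le c_0$, and $a\le K(\eta)+\eta|V|^2$ for all $\eta\in(0,1]$, for some function $K\ge0$;
\item[(ii)] $R\le c_0+\delta\log\Lambda$ and $a\le c(1+|V|)^{2\alpha}$, where $\alpha\in(0,1)$.
\end{description}
\end{hyp}

\begin{prop}\label{key}
There is $\delta=\delta(c,T,\alpha,\mu)>0$ such that Assumption~\ref{A1} has the following consequences. With $I_s=\int_0^s(1+|V|^2+|N|^2)$, for each $p\ge1$,
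\begin{equation}\label{keyest}
\E\Big[\m E(q)_T\,I_T^p\,\exp\Big(p\Lambda_T+p\int_0^Ta^+\Big)\Big]\le Ce^{Ck_0},
\end{equation}
where $C$ depends only on $p,c,c_0,T,\mu$ and $K$ or $\alpha$. Moreover, if $\Delta_T=0$ then $\Delta\equiv0$.
\end{prop}

\begin{proof}
Let $\nu=\nu_n=T\wedge\inf\{s:I_s\ge n\}$ and $d\Q_n=\m E(q)_\nu\,d\P$. This is a probability, with expectation $\E^n$. No constant below depends on $n$. In case (ii), the bound on $a$ in (i) holds with $K(\eta)=C\eta^{-\alpha/(1-\alpha)}$.

\emph{Step 1: a local BMO bound.} Let $\theta\le\tau\le\nu$ be stopping times with $R_\tau\le m$, where $m\ge1$. Put $e_V=\E^n_\theta\int_\theta^\tau|V|^2$ and $e_N=\E^n_\theta\int_\theta^\tau|N|^2$, both at most $n$. Under $\Q_n$ the drift of $\Delta$ is $-a\Delta$, so It\^o's formula for $\Delta^2$ gives
$$e_N\le m^2\big(1+2TK(\eta)+2\eta\,e_V\big).$$
The drift of $U$ is $\la q,V\ra-g$, which is bounded in absolute value by $\varphi+3c|V|^2+c(1+|N|^2)$. So the drift of $e^{8cU}$ is at least $8ce^{8cU}\big(c|V|^2-\varphi-c-c|N|^2\big)$, and therefore
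$$e_V\le e^{Cm}(1+e_N).$$
Take $\eta=e^{-C_1m}$ with $C_1=C_1(c,T)$ large. The two inequalities then give
$$\E^n_\theta[I_\tau-I_\theta]\le B(m):=e^{C_1m}\big(1+K(e^{-C_1m})\big).$$
By \eqref{energy},
\begin{equation}\label{JN}
\E^n\exp\big(I_\tau/2B(m)\big)\le2 .
\end{equation}

\emph{Step 2: tails under $\Q_n$.} Fix $\beta\in(1,\mu)$, with $\beta<1/\alpha$ in case (ii). For $k\ge k_0$ let $\tau=\nu\wedge\inf\{s:\Lambda_s\ge k\}$. We may take $m=1+c_0$ in case (i) and $m=1+c_0+\delta\log k$ in case (ii). Choose $\delta=(1-\alpha)(\beta-1)/2C_1$. In both cases $B(m)\le Ck^{(\beta-1)/2}$, and \eqref{JN} yields
$$\Q_n(I_\tau>k^\beta)\le2\exp\big(-k^{(\beta+1)/2}/C\big).$$
Next, $\m E(q)_\tau^2=\m E(2q)_\tau\exp\int_0^\tau|q|^2\le\m E(2q)_\tau e^{3c^2I_\tau}$. By the Cauchy--Schwarz inequality,
$$\Q_n(\Lambda_\tau\ge k,\ I_\tau\le k^\beta)\le\exp\big(\tfrac32c^2k^\beta-\tfrac12k^\mu\big).$$
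On $\{\Lambda_\tau<k\}$ we have $\tau=\nu$. Hence $\Theta=\Lambda_\nu\vee I_\nu^{1/\beta}$ satisfies
$$\Q_n(\Theta>k)\le C\exp\big(-k^{(\beta+1)/2}/C\big),\qquad k\ge k_0 .$$
Since $(\beta+1)/2>1$, it follows that $\E^ne^{p\Theta}\le C_pe^{pk_0}$ for every $p$.

\emph{Step 3: conclusion.} In case (ii), $\int_0^\nu a^+\le CI_\nu^\alpha\le C(1+\Theta)$. In case (i), $\int_0^\nu a^+\le TK(\eta)+\eta I_\nu$ with $\eta$ as small as we like, and \eqref{JN} applies with $\tau=\nu$. In both cases we obtain \eqref{keyest} with $\nu$ in place of $T$. Fatou's lemma then gives \eqref{keyest}.

Finally let $\Delta_T=0$. Stopped at $\nu$, the process $e^{\int_0^\cdot a}\Delta$ is a local $\Q_n$-martingale. It is dominated by $\Gamma=C\exp(\Lambda_\nu+\int_0^\nu a^+)$, so it is a martingale. As $I_\nu=n$ on $\{\nu<T\}$,
$$\E\big[\m E(q)_{s\wedge\nu}\,e^{\int_0^{s\wedge\nu}a}\,|\Delta_{s\wedge\nu}|\big]\le\E^n[\Gamma\ind_{\nu<T}]\le\frac1n\,\E^n[\Gamma I_\nu]\longrightarrow0 .$$
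By Fatou's lemma, $\Delta_s=0$.
\end{proof}

\begin{thm}\label{uniq}
Let $f$ be a random generator such that, for some $\alpha\in(0,1)$,
$$|f(s,y,z)-f(s,y',z')|\le c(1+|z|)^{2\alpha}|y-y'|+c(1+|z|+|z'|)|z-z'| .$$
If $\zeta=|\xi|+\int_0^T|f(s,0,0)|\,ds$ has doubly exponential moments, then the BSDE with terminal value $\xi$ and generator $f$ has at most one admissible solution.
\end{thm}

\begin{proof}
We have $|f(s,y,z)|\le|f(s,0,0)|+C(1+|y|+|z|^2)$. For an admissible solution, Lemma~\ref{apriori} applied to $\pm Y$ gives $|Y_s|\le C+C\log\E_se^{C\zeta}$. By Jensen's inequality, $\exp(e^{\lambda|Y_s|})\le\E_s\exp(C_\lambda e^{C_\lambda\zeta})$ for each $\lambda$. By Doob's inequality, $Y^*$ has doubly exponential moments.

Given two admissible solutions, let $(U,V)=(Y^1,Z^1)$ and $(\Delta,N)=(Y^1-Y^2,Z^1-Z^2)$. With the convention $0/0=0$, set
\begin{equation}\label{lin}
a=\frac{f(s,Y^1,Z^1)-f(s,Y^2,Z^1)}{\Delta},\qquad q=\frac{f(s,Y^2,Z^1)-f(s,Y^2,Z^2)}{|N|^2}\,N .
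\end{equation}
Take $\varphi=|f(s,0,0)|+C(1+|Y^1|)$, enlarge $c$, and let $\delta$ be given by Proposition~\ref{key} for $\mu=2$. Since $R_T$ has doubly exponential moments, $\Lambda=e^{R/\delta}$ satisfies $\P(\Lambda_T\ge k)\le e^{-k^2}$ for large $k$. So Assumption~\ref{A1}(ii) holds, and $\Delta\equiv0$. It follows that $N=0$.
\end{proof}

For finite-dimensional $\Xi$, an admissible solution exists by \cite{BH08}. Proposition~\ref{ex1} below shows that no fixed value of $\lambda$ in the condition on $\zeta$ would suffice.

\section{The forward-backward system}\label{s4}

The hypotheses on \eqref{sde} are those of \cite{FT,BC}.

\begin{hyp}\label{A2}
The operator $A$ generates a strongly continuous semigroup on $H$. The maps $b$ and $\sigma k$, $k\in\Xi$, are measurable from $[0,T]\times H$ to $H$. For $s>0$, we have $b(t,\cdot)\in\m G^1(H,H)$ and $e^{sA}\sigma(t,\cdot)\in\m G^1(H,L_2(\Xi,H))$. For some $L$ and $\gamma\in[0,1/2)$,
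\begin{align*}
|b(t,x)|+|\sigma(t,x)|_{L(\Xi,H)}+s^\gamma|e^{sA}\sigma(t,x)|_{L_2}&\le L(1+|x|),\\
|b(t,x)-b(t,x')|+s^\gamma|e^{sA}\sigma(t,x)-e^{sA}\sigma(t,x')|_{L_2}&\le L|x-x'| ,\qquad s\le T.
\end{align*}
\end{hyp}

Put $X^{t,x}_s=x$ for $s\le t$. By \cite{FT}, the map $(t,x)\mapsto X^{t,x}$ belongs to $\m G^{0,1}([0,T]\times H,\m S^p)$ for all $p$, and $\nabla_xXh$ is the mild solution of the differentiated equation.

We fix one of two frameworks. Each comes with a gauge $\rho$ and a class $\m W$ of nondecreasing functions $w:\R_+\to\R_+$.
\begin{description}
\item[(L)] Only Assumption~\ref{A2} is made. Then $\rho(r)=\log(e+r)$, and $w\in\m W$ means $w(r)=O(\log r)$ at infinity.
\item[(B)] In addition $|\sigma(t,x)|_{L(\Xi,H)}+s^\gamma|e^{sA}\sigma(t,x)|_{L_2}\le L$. Then $\rho(r)=1+r$, and $w\in\m W$ means $w(r)=o(r^2)$.
\end{description}
In both cases $\rho\in\m W$ and $1+r\le e^{\rho(r)}$. From now on $C$ and $w\in\m W$ may change from line to line. They never depend on $t$, on $x$, or on the truncation level $N$ introduced below.

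\begin{lemma}\label{tails}
For $|h|\le1$ let $J_s=\sup_{r\le s}|\nabla_xX_rh|$ and $\Lambda_s=\rho(X_s^*)+\log(1+J_s)$. There is $\mu>1$ such that
$$\P(\Lambda_T\ge k)\le\exp(-k^\mu)\qquad\text{for }k\ge C\rho(|x|).$$
For each $w\in\m W$ there is $w'\in\m W$ with $\E e^{w(X^*)}\le e^{w'(|x|)}$.
\end{lemma}

\begin{proof}
For $p\ge2$, the Burkholder inequality in $H$ holds with constant $C\sqrt p$ \cite{Sei}. So $\phi(s)=\|1+|X_s|\|_p$ and $\phi(s)=\|\nabla_xX_sh\|_p$ both satisfy
$$\phi(s)^2\le C\phi(t)^2+Cp\int_t^s(s-r)^{-2\gamma}\phi(r)^2\,dr .$$
Let $\omega=1/(1-2\gamma)$. Multiply by $e^{-\lambda(s-t)}$, with $\lambda$ a large multiple of $p^\omega$, and take the supremum in $s$. This gives $\sup\phi\le e^{Cp^\omega}\phi(t)$.

We now use the factorization formula \cite{DZ} with a fixed exponent in $(0,1/2-\gamma)$. For large $p$, it bounds the $\m S^p$ norm of the stochastic convolution by $C\sqrt p\,\sup\phi$. Thus
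$$\|1+X^*\|_p\le e^{Cp^\omega}(1+|x|),\qquad\|J_T\|_p\le e^{Cp^\omega}.$$
Apply Markov's inequality with $p$ of order $k^{1/\omega}$. It shows that $\log J_T$ and $\log\frac{1+X^*}{1+|x|}$ exceed a large $k$ with probability at most $\exp(-k^{2-2\gamma}/C)$.

In framework (B), the stochastic convolution in the equation for $X$ has $\m S^p$ norm at most $C\sqrt p$. By Gronwall's lemma, $X^*\le C(1+|x|+\Gamma)$, where $\E e^{\Gamma^2/C}\le2$.

The first claim follows with any $\mu\in(1,2-2\gamma)$. The second is clear in (L). In (B), the bound $w(r)\le C_\ep+\ep r^2$ gives $\log\E e^{w(X^*)}\le C'_\ep+C\ep|x|^2$ for all small $\ep$, which is the claim.
\end{proof}

\begin{hyp}\label{A3}
The function $F$ is measurable, $F(t,\cdot)\in\m G^{1,1,1}(H\times\R\times\Xi,\R)$, $\Phi\in\m G^1(H,\R)$, and $F(\cdot,0,0,0)$ is bounded. For some $n\ge1$,
\begin{gather*}
|\nabla\Phi|\le C(1+|x|^n),\qquad|\nabla_xF|\le C(1+|x|^n)(1+|z|^2),\\
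|\nabla_yF|\le C(1+|z|^2),\qquad|\nabla_zF|\le C(1+|z|).
\end{gather*}
\end{hyp}

In particular $|F(t,x,y,z)|\le|F(t,x,0,0)|+C(1+|y|+|z|^2)$.

\begin{hyp}\label{A4}
One of the following three conditions holds.
\begin{description}
\item[(H1)] $\Phi$ and $F(\cdot,\cdot,0,0)$ are bounded, and $\sup(\nabla_yF-\eta|z|^2)<\infty$ for every $\eta>0$.
\item[(H2)] $\nabla_yF\le C(1+|z|)^{2\alpha}$ with $\alpha\in(0,1)$. Moreover, for a nondecreasing function $m$ with $m(r)=o(\log\rho(r))$, either
\begin{description}
\item[(a)] $|\Phi(x)|+|F(t,x,0,0)|\le m(|x|)$; or
\item[(b)] the framework is (B) and $|\Phi(x)-\Phi_0(x)|+|F(t,x,y,0)-F_0(t,x,y)|\le m(|x|)$. Here $\Phi_0$ and $F_0(t,\cdot)$ are in $\m G^1$ with uniformly bounded gradients, $F_0$ is measurable, and $F_0(\cdot,0,0)$ is bounded.
\end{description}
\item[(H3)] $\nabla_yF$ is bounded and, for some $\kappa>0$ and $w\in\m W$,
$$|\Phi(x)|+|F(t,x,0,0)|\le w(|x|),\qquad\la\nabla_zF,z\ra-F\ge\kappa|z|^2-w(|x|)-C|y| .$$
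\end{description}
\end{hyp}

\begin{rem}
The condition on $\nabla_yF$ in (H1) is Kobylanski's uniqueness condition \cite{Kob}.

Given the other conditions of (H3), its last inequality holds whenever $F$ is convex in $z$ and $F\ge\kappa'|z|^2-w(|x|)-C|y|$ with $\kappa'>0$. Indeed, convexity gives $(1-\theta)(\la\nabla_zF,z\ra-F)\ge\theta F(z)-F(\theta z)$, and we take $\theta$ small. The inequality also holds for $F=F_1(z)+F_2(t,x,y)$, where $F_1\ge\kappa|z|^2$ is homogeneous of degree two, convex or not. The concave analogue follows by changing $u$ into $-u$.
\end{rem}

In $H$ and in $\Xi$, let $\pi_N$ be a smooth radial map equal to the identity on the ball of radius $N$, with $|\pi_Nx|\le|x|\wedge(N+1)$ and $|\nabla\pi_N|\le1$. Put $\Phi^N=\Phi\circ\pi_N$ and
$$F^N(t,x,y,z)=\begin{cases}F(t,\pi_Nx,y,\pi_Nz)&\text{under (H1) or (H2),}\\F(t,\pi_Nx,y,z)&\text{under (H3).}\end{cases}$$
The value $N=\infty$ stands for the original data. Assumptions~\ref{A3} and~\ref{A4} hold uniformly in $N$, with $\Phi_0$ and $F_0$ truncated in the same way. From now on the results of Section~\ref{s3} are used on $[t,T]$.

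\begin{lemma}\label{bounds}
Let Assumptions~\ref{A2}--\ref{A4} hold, let $N\le\infty$, and let $(Y,Z)$ be an admissible solution of \eqref{bsde} with data $(\Phi^N,F^N)$. Then $|Y_s|\le w(|X_s|)$.

Under (H1) or (H2) there is a pair $(\bar Y,\bar Z)$, not depending on the solution and with $|\bar Z|\le C$, such that $U=Y-\bar Y$ and $V=Z-\bar Z$ satisfy $dU=-g\,ds+V\,dW$ with $|g|\le\varphi+C|V|^2$ and
\begin{equation}\label{Rbound}
\sup_{t\le r\le s}|U_r|+\int_t^s\varphi\le C_\delta+\delta\log\rho(X_s^*)\qquad\text{for every }\delta>0 .
\end{equation}
Under (H1) the left-hand side is bounded by a constant.
\end{lemma}

\begin{proof}
In case (H2)(b) we follow \cite{BR}, and let $(\bar Y,\bar Z)$ solve the Lipschitz BSDE with data $(\Phi_0^N,F_0^N)$. By \cite{FT}, $\bar Y_s=\bar u(s,X_s)$ and $\bar Z_s=\sigma^*\nabla_x\bar u(s,X_s)$. The standard stability estimate gives $|\nabla_x\bar u|\le C$, so $|\bar Z|\le C$ and $|\bar Y|\le C(1+|X|)$. In all other cases let $(\bar Y,\bar Z)=0$.

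Take $m$ constant under (H1), and $m=w$ under (H3). In every case $|U_T|\le m(|X_T|)$ and $|g|\le\varphi+C|V|^2$, where $\varphi=m(|X|)+C(1+|U|)$. Lemma~\ref{apriori}, applied to $\pm U$, gives
$$|U_s|\le C+C\log\E_s\exp\Big(Cm\big(\sup_{r\ge s}|X_r|\big)\Big).$$
This settles (H1). By the Markov property of $X$ and Lemma~\ref{tails}, it also settles (H3).

Under (H2) we have $e^{Cm}\le C_\ep\rho^\ep$ for each $\ep\in(0,1)$, and Lemma~\ref{tails} gives $\E_s\rho(\sup_{r\ge s}|X_r|)\le C\rho(|X_s|)$. By Jensen's inequality, $|U_s|\le C'_\ep+C\ep\log\rho(|X_s|)$. Both claims follow.
\end{proof}

\begin{prop}\label{uniqM}
Under Assumptions~\ref{A2}--\ref{A4}, equation \eqref{bsde} has at most one admissible solution.
\end{prop}

\begin{proof}
Let $(Y^1,Z^1)$ and $(Y^2,Z^2)$ be two such solutions. Under (H1) or (H2), take $U=Y^1-\bar Y$ and $\Delta=Y^1-Y^2$, and linearize as in \eqref{lin}. Let $\Lambda$ be as in Lemma~\ref{tails}. By \eqref{Rbound} for both solutions, Assumption~\ref{A1} holds with $\delta$ as small as we please and $c$ independent of $\delta$. Proposition~\ref{key} gives $\Delta\equiv0$.

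Under (H3) we use the $\theta$-difference method of \cite{BH08,FHT}. Omit the variables $(t,x,y)$. For all $z$ and $\zeta$,
$$F(z)+\la\nabla_zF(z),\zeta-z\ra\le M(\zeta):=w(|x|)+C(1+|y|+|\zeta|^2).$$
It follows, by differentiation, that $r\mapsto r^{-1}\big(F(\zeta+r(z-\zeta))-M(\zeta)\big)$ is nondecreasing on $(0,\infty)$. Therefore
$$F(\theta z+(1-\theta)\zeta)\le\theta F(z)+(1-\theta)M(\zeta),\qquad0<\theta<1 .$$
Let $U=(Y^1-\theta Y^2)/(1-\theta)$ and $V=(Z^1-\theta Z^2)/(1-\theta)$. We use the last inequality with $(y,z,\zeta)=(Y^2,Z^2,V)$, together with $Y^1-Y^2=(1-\theta)(U-Y^2)$. It shows that $dU=-g\,ds+V\,dW$ with $g\le w(|X|)+C|U|+C|V|^2$, uniformly in $\theta$. Since $U_T=\Phi(X_T)$, Lemma~\ref{apriori} bounds $U_s$ from above independently of $\theta$. Letting $\theta\to1$ gives $Y^1\le Y^2$, and we conclude by symmetry.
\end{proof}

For finite $N$, the functions $\Phi^N$, $F^N(\cdot,\cdot,0,0)$, $\nabla\Phi^N$ and $\nabla_yF^N$ are bounded, and $|\nabla_xF^N|\le C_N(1+|z|^2)$. For such data, Briand and Confortola \cite[Sections 4 and 5]{BC} prove the following.
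\begin{itemize}
\item Equation \eqref{bsde} has a unique solution with $Y$ bounded, and $\int Z\,dW$ is a BMO martingale.
\item The function $u^N(t,x)=Y_t^{t,x}$ is in $\m G^{0,1}$, and $Y_s=u^N(s,X_s)$, $Z_s=\sigma^*\nabla_xu^N(s,X_s)$.
\item The pair $(\nabla_xYh,\nabla_xZh)$ belongs to every $\m S^p\times\mathrm M^p$ and solves the differentiated BSDE.
\end{itemize}
Let $a=\nabla_yF^N$ and $q=\nabla_zF^N$, evaluated along the solution and set to zero before $t$. As $\int q\,dW$ is BMO, $\m E(q)$ is a martingale bounded in some $L^p$ with $p>1$ \cite{Kaz}. With $d\Q=\m E(q)_T\,d\P$, the differentiated equation gives
\begin{equation}\label{rep}
\begin{split}
\nabla_xu^N(t,x)h&=\E^\Q[G],\\
G&=e^{\int_t^Ta}\,\nabla\Phi^N(X_T)\nabla_xX_Th+\int_t^Te^{\int_t^sa}\,\nabla_xF^N(s,X_s,Y_s,Z_s)\nabla_xX_sh\,ds .
\end{split}
\end{equation}
Gradient bounds for additive noise are derived from this formula in \cite{Ric,MR}. Here $\nabla_xX$ is unbounded, and we have to control it under $\Q$.

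\begin{prop}\label{grad}
Under Assumptions~\ref{A2}--\ref{A4}, for all finite $N$ and $|h|\le1$,
$$\E^\Q[G^2+X^*]\le e^{w(|x|)} .$$
In particular $|\nabla_xu^N(t,x)|\le e^{w(|x|)}$. Under (H1) or (H2) one can take $w=C\rho$.
\end{prop}

\begin{proof}
We have $X^*\le e^{\Lambda_T}$ and
$$|G|\le C\exp\Big(n\Lambda_T+\int_t^Ta^+\Big)\Big(1+\int_t^T|Z|^2\Big).$$
Under (H1) or (H2), apply Proposition~\ref{key} to the pair $(U,V)$ of Lemma~\ref{bounds}, with $\Delta=0$ and $k_0=C\rho(|x|)$.

Under (H3), $a$ is bounded, and Lemma~\ref{bounds} gives $\la q,Z\ra-F^N\ge\kappa|Z|^2-w(|X|)$. The left-hand side is the drift of $Y$ under $\Q$. Put $\lambda=\kappa/2$ and
$$M_s=\ep\log\m E(q)_s-\lambda(Y_s-Y_t)+\int_t^s\big(\ep|Z|^2-\lambda w(|X|)-C'\big)\,dr .$$
Under $\Q$, the drift of $e^M$ divided by $e^M$ is at most
$$(\ep/2+\ep^2)|q|^2+(\lambda^2-\lambda\kappa+\ep)|Z|^2-C' .$$
Since $|q|^2\le C(1+|Z|^2)$, this is nonpositive for $\ep$ small and $C'$ large. So $e^M$ is a $\Q$-supermartingale and, after enlarging $w$,
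$$\E\Big[\m E(q)_T^{1+\ep}\exp\Big(\ep\int_t^T|Z|^2-w(X^*)\Big)\Big]\le1 .$$
H\"older's inequality now gives, for every $p$,
$$\E^\Q\exp\Big(\frac\ep{1+\ep}\int_t^T|Z|^2+p\Lambda_T\Big)\le\Big(\E\exp\frac{w(X^*)+p(1+\ep)\Lambda_T}{\ep}\Big)^{\ep/(1+\ep)} .$$
We conclude by the Cauchy--Schwarz inequality and Lemma~\ref{tails}.
\end{proof}

\section{Application to nonlinear PDEs}\label{s5}

Formally, $\m L_t\phi=\frac12{\rm Tr}(\sigma\sigma^*\nabla^2\phi)+\la Ax+b,\nabla\phi\ra$. Let $P_{t,s}[\phi](x)=\E\phi(X^{t,x}_s)$. By Lemma~\ref{tails}, this is defined whenever $|\phi(x)|\le e^{w(|x|)}$.

\begin{df}\label{mild}
A function $u\in\m G^{0,1}([0,T]\times H,\R)$ is a \emph{mild solution} of \eqref{pde} if $|u(t,x)|\le w(|x|)$ and $|\nabla_xu(t,x)|\le e^{w(|x|)}$ for some $w\in\m W$, and
\begin{equation}\label{voc}
u(t,x)=P_{t,T}[\Phi](x)+\int_t^TP_{t,s}\big[F(s,\cdot,u(s,\cdot),\sigma(s,\cdot)^*\nabla_xu(s,\cdot))\big](x)\,ds .
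\end{equation}
\end{df}

In framework (L) this is the definition of \cite{BC}, with polynomial growth of the gradient, supplemented by $|u|\le C\log(2+|x|)$. The uniqueness argument of \cite{BC} rests on Kobylanski's theorem and so concerns bounded solutions, which belong to our class.

\begin{thm}\label{main}
Let Assumptions~\ref{A2}, \ref{A3} and~\ref{A4} hold, in framework (L) or (B). Then \eqref{pde} has a unique mild solution $u$. For each $(t,x)$, the unique admissible solution of \eqref{bsde} is
$$Y_s^{t,x}=u(s,X_s^{t,x}),\qquad Z_s^{t,x}=\sigma(s,X_s^{t,x})^*\nabla_xu(s,X_s^{t,x}).$$
Under (H1) or (H2) we have $|\nabla_xu(t,x)|\le e^{C\rho(|x|)}$.
\end{thm}

\begin{proof}
\emph{(a) Existence.} By Lemma~\ref{bounds} and Proposition~\ref{grad}, $|u^N|\le w(|x|)$ and $|\nabla_xu^N|\le e^{w(|x|)}$. Along the truncated solutions we therefore have
\begin{equation}\label{dom}
|Z_s|+|F^N(s,X_s,Y_s,Z_s)|\le e^{w(|X_s|)} .
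\end{equation}
For $t<t'$, the BSDE gives
$$|u^N(t,x)-u^N(t',x)|\le\E\big[e^{w(X^*)}\big(|X^{t,x}_{t'}-x|+t'-t\big)\big].$$
For fixed $x$, the right-hand side tends to $0$ with $t'-t$. So $(u^N)$ is equicontinuous at each point of the separable space $[0,T]\times H$. By Ascoli's theorem a subsequence, to which we restrict from now on, converges uniformly on compact sets to a continuous function $u$.

Fix $|h|\le1$ and a sequence $(t_N,x_N)\to(t,x)$. We claim that $\nabla_xu^N(t_N,x_N)h$ converges. Let $X^N,Y^N,Z^N,a^N,q^N,G^N,\Q^N$ be the objects of Section~\ref{s4} with level $N$ and starting point $(t_N,x_N)$. Before $t_N$, we take $Y^N$ constant and $Z^N=0$.

Both $X^N$ and $\nabla_xX^Nh$ converge in every $\m S^p$. Almost surely along a subsequence, the paths of the $X^N$ lie in a compact set. Hence $Y^N_s=u^N(s\vee t_N,X^N_s)$ converges to $Y_s=u(s\vee t,X_s)$ uniformly in probability. By the bound on $u^N$, it converges in every $\m S^p$. It\^o's formula and \eqref{dom} give
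$$\|Z^N-Z^{N'}\|_{\mathrm M^2}^2\le\|Y^N-Y^{N'}\|_{\m S^2}^2+C_x\|Y^N-Y^{N'}\|_{\m S^2},$$
so $Z^N$ converges in $\mathrm M^2$ to some $Z$.

Every subsequence has a further subsequence along which $X^N$, $\nabla_xX^Nh$ and $Y^N$ converge uniformly a.s., and $Z^N$ converges a.e. By \eqref{dom}, on each path the truncations are then eventually inactive and all integrands are bounded. Dominated convergence in $s$ shows that $(Y,Z)$ solves \eqref{bsde}. It also shows that $G^N\to G$ in probability and $\la q^N-q,k\ra\to0$ in measure for each $k\in\Xi$. Here $G$ and $q$ are built from $(\Phi,F)$ and $(X,Y,Z)$.

Let $\chi_M$ be continuous with $\ind_{[0,M]}\le\chi_M\le\ind_{[0,M+1)}$. Put
$$\tilde G^N=\big((-M)\vee G^N\wedge M\big)\,\chi_M\big((X^N)^*\big),\qquad\tilde q^N=q^N\chi_{M+1}(|X^N|).$$
By Proposition~\ref{grad}, $\E^{\Q^N}|G^N-\tilde G^N|\le C_xM^{-1/2}$. On $\{\tilde G^N\ne0\}$ we have $\tilde q^N=q^N$, so $\E^{\Q^N}[\tilde G^N]=\E[\m E(\tilde q^N)_T\tilde G^N]$. By \eqref{dom}, the $\tilde q^N$ are uniformly bounded, so this quantity converges by Lemma~\ref{weak}. As $M$ is arbitrary, the claim follows from \eqref{rep}.

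By interlacing two sequences, we see that the limit $\ell(t,x)h$ does not depend on $(t_N,x_N)$. A diagonal argument then shows that it is continuous in $(t,x)$. It is linear in $h$, and $|\ell(t,x)|\le e^{w(|x|)}$. Passing to the limit,
$$u(t,x+\ep h)-u(t,x)=\int_0^\ep\ell(t,x+rh)h\,dr .$$
So $u\in\m G^{0,1}$ and $\nabla_xu=\ell$.

Finally take $(t_N,x_N)=(t,x)$. Then $\la Z^N_s,k\ra=\nabla_xu^N(s,X_s)\sigma(s,X_s)k$ for all $k\in\Xi$, so $Z_s=\sigma^*\nabla_xu(s,X_s)$. Taking expectations in \eqref{bsde} gives \eqref{voc}. The solution is admissible by Lemma~\ref{tails}.

\medskip
\emph{(b) Uniqueness.} We argue as in \cite{FT,BC}. Let $u$ be a mild solution. By \eqref{voc} and the Markov property,
$$u(s,X_s)+\int_t^sF(r,X_r,u,\sigma^*\nabla_xu)\,dr$$
is a square integrable martingale. So it equals $u(t,x)+\int_t^sZ\,dW$ for some $Z\in\mathrm M^2$.

By \cite[Lemma 6.3]{FT}, if $v\in\m G^{0,1}$ has a gradient of polynomial growth, then the joint quadratic variation of $v(\cdot,X)$ and $Wk$, $k\in\Xi$, is $\int\nabla_xv\,\sigma k\,dr$. Apply this to $u$ multiplied by a smooth cut-off equal to $1$ on $\{|x|\le R\}$. We find $Z=\sigma^*\nabla_xu$ on $\{X^*<R\}$ for every $R$. Thus $(u(\cdot,X),\sigma^*\nabla_xu(\cdot,X))$ solves \eqref{bsde}, and it is admissible by Lemma~\ref{tails}. Proposition~\ref{uniqM} determines $u(t,x)$.
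\end{proof}

\section{Optimality of the assumptions}\label{s6}

The growth in (H3) is optimal in framework (B), for a classical reason. Take $X=x+W$ on $\R$, $F=z^2/2$ and $\Phi=x^2/2T$. For any solution, $e^Y$ is a supermartingale, whereas $\E e^{\Phi(W_T)}=\infty$. So there is no solution starting from $(0,0)$. The other two conditions require new examples.

\subsection{Logarithmic growth}

We use the link between explosion and non-uniqueness for linear equations, which goes back to Khasminskii \cite{Kha}. The point is to obtain an explosive drift by linearizing around a solution that grows only logarithmically.

\begin{prop}\label{ex1}
Let $H=\Xi=\R^2$, $X=x+W$, and $\Phi(x)=\arsinh\big(x_1(1+x_2^2)\big)$. There is a smooth function $F(x,z)$ satisfying Assumption~\ref{A3}, with $|F|\le C(1+|z|^2)$ and $\nabla_z^2F$ bounded, such that \eqref{pde} has two distinct smooth mild solutions. Both are $O(\log|x|)$ and have gradients of polynomial growth.
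\end{prop}

\begin{proof}
Put $S=1+x_2^2$, $\lambda=(x_1^2+S^{-2})^{-1/2}$ and $r=\lambda x_1\in(-1,1)$. Then $\lambda/S=\sqrt{1-r^2}$, and $1/\lambda$ is $1$-Lipschitz. Direct computation gives
$$p:=\nabla\Phi=(\lambda,\ rS'/S),\qquad\Delta\Phi=-\lambda^2r+rS''/S-r^3(S'/S)^2 .$$
With $\ell=(1+|p|^2)^{1/2}$, we have $\lambda\le\ell$ and $|\Delta\Phi|\le3\ell^2$.

Let $q=3\lambda(-r,1)$, and let $\zeta_x$ be the explosion time of the diffusion with generator $\frac12\Delta+q\cdot\nabla$ started at $x$. The positive function $\psi=x_1^2+\frac\pi2-\arctan x_2$ satisfies
$$\tfrac12\Delta\psi+q\cdot\nabla\psi=1+\frac{x_2}{S^2}-6r^2-3\sqrt{1-r^2}\le\frac32-3<-1 .$$
Hence $\E\zeta_x\le\psi(x)$. Define $v(t,x)=\P(\zeta_x\le T-t)$ for $t\in\R$. Then $v=0$ for $t\ge T$. Also $v(0,x)>0$ when $x_1=0$ and $x_2$ is large, because then $\psi(x)<T$.

The function $v$ is the decreasing limit of the corresponding exit probabilities from large balls. It is therefore a smooth solution on $\R\times\R^2$ of
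$$\partial_tv+\tfrac12\Delta v+q\cdot\nabla v=0 .$$
On the ball with centre $x$ and radius $d=\frac12\min(1,1/\lambda(x))$ we have $d|q|\le3\sqrt2$. Rescale this ball to unit size and apply the interior gradient estimate for equations with bounded drift \cite{LSU}. Since $0\le v\le1$, we get $|\nabla v(t,x)|\le C/d\le C_0\ell(x)$.

Let $\chi$ be smooth, equal to $1$ on $[0,1/16]$ and to $0$ on $[1/4,\infty)$. Define
$$F(x,z)=\chi\big(|z-p|^2/\ell^2\big)\,\big(q\cdot(z-p)-\tfrac12\Delta\Phi\big).$$
On the support of $F$ we have $|z-p|\le\ell/2$, hence $\ell\le2(1+|z|^2)^{1/2}$. There $|F|\le C\ell^2$, $|\nabla_zF|\le C\ell$ and $|\nabla^2_zF|\le C$. Moreover $|\nabla_xF|$ is bounded by a polynomial in $|x|$. So $F$ has the stated properties.

Set $u_1=\Phi$ and $u_2=\Phi+v/4C_0$. At $z=\nabla u_i$ the cut-off equals $1$. Hence both functions solve $\partial_tu+\frac12\Delta u+F(x,\nabla u)=0$ with terminal value $\Phi$. By It\^o's formula they are mild solutions.
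\end{proof}

This shows that $o(\log\rho)$ cannot be replaced by $O(\log\rho)$ in (H2) in framework (B). For framework (L), apply $\sinh$ to each coordinate. The new forward equation has $b(x)=x/2$ and $\sigma(x)={\rm diag}(\sqrt{1+x_i^2})$. The vector $\sigma^*\nabla u$ is unchanged, and the two solutions are now $O(\log\log|x|)$.

The example also settles the question raised in the introduction. For a suitable $x$, the BSDE with generator $F(x+W_s,z)$ and terminal value $\xi=\Phi(x+W_T)$ has two admissible solutions. Since $|\Phi|\le C+3\log(1+|x|)$, we have $\E\exp(e^{\lambda|\xi|})<\infty$ for $\lambda<2/3$. Replacing $(\Phi,F)$ by $(\ep\Phi,\ep F(x,z/\ep))$, we can reach any prescribed $\lambda$. So Theorem~\ref{uniq} is sharp.

\subsection{The exponent $\alpha=1$}

\begin{prop}\label{ex2}
Let $H=\R^5$, $\Xi=\R$, $A=0$ and $T=2$. There are bounded $b$, $\sigma$, $\Phi$ and a generator $F$ satisfying Assumptions~\ref{A2} and~\ref{A3}, with
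$$|F|+|\nabla_yF|\le8z^2,\qquad|\nabla_xF|\le C(1+|x|^n),$$
such that \eqref{pde} has no mild solution.
\end{prop}

\begin{proof}
Choose smooth functions on $\R$ as follows.
\begin{itemize}
\item $\psi$ is the identity on $[-2,2]$, and $\psi'$ has compact support.
\item $0\le\chi\le1$, with $\chi=0$ on $[-1,1]$ and $\chi=1$ outside $[-2,2]$.
\item $e(k)=e^{-k}$ for $k\ge0$, and $e$ is constant for $k\le-1$.
\end{itemize}
Then $\vartheta=\chi\psi-\psi''/2$ satisfies $|\vartheta|\le C\chi$. Let $S=(1+x_4^2)^{1/2}$, and let $\mathbf e_1,\dots,\mathbf e_5$ be the canonical basis. For $t\le1$ take $b=0$ and $\sigma=\mathbf e_4$. For $t>1$ take
$$\sigma=\mathbf e_1,\qquad b=S^{-1}\chi(Sx_1)\,\mathbf e_2+S^{-3}e(S^3x_2)\vartheta(Sx_1)\,\mathbf e_3 .$$
The gradient of $b$ is bounded, because $\chi'$ and $\vartheta'$ have compact support and $ke'(k)$ is bounded.

Let $M(x)=e(S^3x_2)\psi(Sx_1)+S^5x_3$. Start $X$ at time $1$ from $(0,0,0,x_4,x_5)$. Then $S$ stays constant and $X^1_s=W_s-W_1$. With $k_s=S^3X^2_s$, It\^o's formula gives
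$$dk_s=S^2\chi(SX^1_s)\,ds,\qquad dM(X_s)=Z_s\,dW_s,\qquad Z_s=Se^{-k_s}\psi'(SX^1_s).$$
Since $|S^5X^3_s|\le C\int e^{-k}dk\le C$, we have $|M(X_s)|\le C_0$, with $C_0$ independent of $x_4$ and $x_5$. Let $\Psi=\theta\circ M$, where $\theta$ is smooth, $\theta'$ has compact support, and $\theta$ is the identity on $[-C_0,C_0]$. Define
$$\Phi=\Psi+\arctan x_5,\qquad F=4\,\ind_{t>1}\,\frac{S^2z^2}{S^2+z^2}\,\sin\big(y-\Psi(x)\big).$$
All the stated bounds hold.

Suppose that $u$ is a mild solution. Part (b) of the proof of Theorem~\ref{main} shows, without using Assumption~\ref{A4}, that $u(s,X_s)$ solves \eqref{bsde} in $\m S^2\times\mathrm M^2$. For fixed $x_4$, this BSDE is Lipschitz on $[1,2]$. By the uniqueness, comparison and differentiability theorems for such equations \cite{EPQ}, the function $\phi(x_4,x_5)=u(1,(0,0,0,x_4,x_5))$ is nondecreasing in $x_5$, and its derivative in $x_5$ is given by the linearized equation.

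At $x_5=0$ the solution is $(M(X),Z)$, and $\nabla_zF$ vanishes along it. Therefore
$$\partial_{x_5}\phi(x_4,0)=\E\exp\int_1^2\frac{4S^2Z_s^2}{S^2+Z_s^2}\,ds .$$
On the event $\{\sup_{[1,2]}S|X^1|\le1\}$ we have $Z\equiv S$. Optional stopping for the martingale $e^{\pi^2S^2(s-1)/8}\cos(\pi SX^1_s/2)$ shows that this event has probability at least $e^{-\pi^2S^2/8}$. Hence
$$\partial_{x_5}\phi(x_4,0)\ge e^{(2-\pi^2/8)S^2}\ge e^{x_4^2/2}.$$
Since $F=0$ on $[0,1]$, we have $u(0,\ep\mathbf e_5)=\E\phi(W_1,\ep)$. By Fatou's lemma,
$$\liminf_{\ep\downarrow0}\frac{u(0,\ep\mathbf e_5)-u(0,0)}{\ep}\ge\E e^{W_1^2/2}=\infty .$$
This contradicts $u\in\m G^{0,1}$.
\end{proof}

The same proof excludes mild solutions in the sense of \cite{BC}.

\begin{rem}
Theorem~\ref{main} does not cover generators that are convex but not coercive when the data grow faster than (H2) allows. It complements, rather than contains, the additive-noise results of \cite{MR,BR}. We do not claim that (H3) is optimal in framework (L). Finally, the generator in Proposition~\ref{ex1} depends on $x$, and we do not decide whether the same threshold holds for generators depending on $z$ alone.
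\end{rem}

\end{document}
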